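\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\mysection}[1]{\section{\large\sc #1}}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{theo}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corll}[subsection]{Corollary}
\newtheorem{lolemma}[subsection]{Local Lemma}
\newenvironment{rem}{\smallskip\noindent\refstepcounter{subsection}%
{\bf \thesubsection}~~{\sc Remark.}}{\smallskip}
\newenvironment{proof}[1]{\noindent{\em Proof#1.}}{~$\square$\medskip}

\newcommand{\dbcoh}{{\mathcal D}^b_{\rm coh}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\End}{{\rm End}}
\newcommand{\Tot}{{\rm Tot}\,}
\newcommand{\sHom}{{\mathcal H}om}
\newcommand{\Rhom}{{\mathbb R}{\rm Hom}}
\newcommand{\Ho}{{\mathcal H}o}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\A}{{\mathcal A}}
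\newcommand{\D}{{\mathcal D}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\bard}{\bar D}

\begin{document}

\title{\Large\sc Coherent Sheaves, Syzygies, and Superconnections on Compact Complex Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Block and Bondal--Rosly that flat $\dbar$-superconnections on a compact complex manifold $X$ form a twist-closed enhancement of $\dbcoh(X)$. The superconnection attached to a coherent sheaf is obtained as a syzygy in the category of DG-modules over the Dolbeault algebra, so no equations have to be solved for its components.
\end{abstract}

\mysection{Introduction}

A coherent sheaf on a compact complex manifold $X$ may fail to have a resolution by holomorphic vector bundles \cite{Voi}. Complexes of such bundles therefore do not suffice to describe $\dbcoh(X)$, the derived category of complexes of $\cO_X$-modules whose cohomology is bounded and coherent. J.~Block \cite{Block} and, independently, A.~Bondal and A.~Rosly \cite{BR} showed that flat $\dbar$-superconnections do suffice: their homotopy category is equivalent to $\dbcoh(X)$. This equivalence is the main theorem of \cite{BR}, where it is applied to Chern and Bott--Chern classes. Our aim is to simplify its proof.

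The main difficulty is to find a superconnection that represents a given sheaf. The earlier proofs known to us do this in two stages. One first constructs a finite complex of smooth vector bundles, with differential $\bar\gamma$. One then finds a connection $\bar\nabla$ and higher terms $\bar\beta_i$, one after another, such that
$$
(\bar\gamma+\bar\nabla+\bar\beta_2+\bar\beta_3+\cdots)^2=0,
$$
checking each time that an obstruction vanishes. This is the method of \cite{Block} and \cite{BR}, both of which use Malgrange's theorem \cite{Mal} on the flatness of smooth functions over holomorphic ones. It is also the method of J.-M.~Bismut, S.~Shen and Z.~Wei \cite[Section~6]{BSW}. J.~Chuang, J.~Holstein and A.~Lazarev \cite{CHL} have a more general argument, recently applied to foliations by Q.~Zeng \cite{Z}. It does without Malgrange's theorem, but keeps both stages, the second in the form of Block's quasi-representability theorem.

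We show that the second stage can be dropped. The usual way to carry out the first stage is to kill the top cohomology of a complex by adjoining free generators. We do this in a complex of DG-modules, and adjoin together with each generator $e$ a second generator $\bard e$. The adjoined module is contractible, so the object of the derived category does not change. After $\dim X$ steps a single cohomology module is left, and it is locally free. Being a subquotient of a DG-module, it already has a differential of square zero. It is, up to a shift, the required superconnection. Malgrange's theorem is not needed.

The local part of the proof also becomes shorter if the differential is not split into components. In \cite{BR} the terms $\bar\beta_i$ are removed by a double induction, which leaves a flat $\dbar$-connection still to be integrated. We observe that the classical proof of the Koszul--Malgrange integrability theorem \cite{KM}, \cite[\S 2.2.2]{DK} does both jobs in one induction, if it is run in a larger finite-dimensional algebra.

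Several ingredients are borrowed. The induction that kills the top cohomology is that of L.~Illusie \cite{Il}. DG-modules with generators $e,\bard e$ are the modules $G^+$ of L.~Positselski \cite[proof of Theorem~3.6]{Pos}. A.~Efimov and Positselski \cite{EP} use them to resolve curved DG-modules on schemes, and this is the closest precedent for our construction. They also occur in \cite{CHL} and \cite{AB}, where they serve to present a superconnection as a direct summand of a free one. For the de Rham differential, inhomogeneous Maurer--Cartan forms were gauged as a whole by Th.~Voronov \cite{Vor}. Our proof of full faithfulness follows \cite{BR}, with an adjunction in place of their induction on the length of a complex.

\mysection{Enhancements and Resolutions}\label{prelim}

Here we fix the terminology and list the textbook facts on which the proof relies.

Let $\cC$ be a DG-category with finite direct sums and shifts. We write $\Rhom(M,N)$ for its complexes of morphisms, and $\Ho(\cC)$ for the category with the same objects and with morphisms $H^0\Rhom(M,N)$. Following \cite{BR}, we call $\cC$ {\em twist-closed} if, for every object $M$ and every $\alpha\in\Rhom^1(M,M)$ with $d\alpha+\alpha^2=0$, the functor $N\mapsto(\Rhom(N,M),\,d+\alpha)$ is representable. Cones of closed morphisms are instances of such representing objects, and they make $\Ho(\cC)$ triangulated \cite{BK}. A triangulated equivalence $\Ho(\cC)\to\D$ makes $\cC$ an {\em enhancement} of $\D$.

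Throughout, $X$ is a compact complex manifold of dimension $n$, and $\cO=\cO_X$. We write $\A^q$ for the sheaf of smooth $(0,q)$-forms and $\A=(\bigoplus_q\A^q,\dbar)$ for the Dolbeault algebra. We use the following facts; see \cite{GH} for (a), (b) and \cite[Chapters I, II]{KS} for the rest.

\begin{itemize}
\item[(a)] (Dolbeault) The inclusion $\cO\to\A$ is a quasi-isomorphism.
\item[(b)] (Oka, Hilbert) A complex of free $\cO$-modules of finite rank has coherent cohomology. Locally, a coherent sheaf has a resolution of length at most $n$ by free $\cO$-modules of finite rank.
\item[(c)] Every $\cO$-module has a left resolution by flat $\cO$-modules. A quasi-isomorphism between bounded above complexes of flat modules remains one after tensoring with any module.
\item[(d)] A bounded complex $N$ of $\cO$-modules has a bounded below injective resolution $N\to I$. For a bounded complex $M$, the complex $\sHom_\cO(M,I)$ consists of flabby sheaves, and $H^0$ of its global sections is $\Hom_{\D(\cO)}(M,N)$. Over any open set, $\sHom_\cO(-,I)$ preserves quasi-isomorphisms.
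\item[(e)] A quasi-isomorphism between bounded below complexes of soft sheaves induces a quasi-isomorphism on global sections. Flabby sheaves and $\A^0$-modules are soft.
\item[(f)] Suppose that two double complexes have finitely many nonzero terms in each total degree. A morphism between them which is a quasi-isomorphism for one of the two differentials is a quasi-isomorphism of the total complexes.
\end{itemize}

If $P$ is a bounded above complex of flat $\cO$-modules, then each $P^p\to\A\otimes_\cO P^p$ is a quasi-isomorphism by (a). Hence, by (f), the map to the total complex
\begin{equation}\label{dolb}
P\longrightarrow\A\otimes_\cO P\quad\text{is a quasi-isomorphism.}
\end{equation}

\mysection{The Enhancement by $\dbar$-Superconnections}

\subsection{\sc The category and the functor}

By a {\em DG-module} we mean a sheaf $M$ of graded left $\A$-modules with an operator $\bard$ of degree $1$ such that
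$$
\bard^2=0,\qquad \bard(\omega s)=\dbar\omega\cdot s+(-1)^{\deg\omega}\omega\cdot\bard s .
$$
The sign $\natural$ indicates that $\bard$ is forgotten. A graded $\A^\natural$-module is {\em finite free} if it has a finite homogeneous basis. A (flat) {\em $\dbar$-superconnection} is a DG-module $M$ such that $M^\natural$ is locally finite free. Since $X$ is compact, such an $M$ is bounded.

For superconnections $M$ and $N$, let $\sHom_\A(M,N)$ be the graded sheaf of maps $\phi$ with $\phi(\omega s)=(-1)^{\deg\phi\deg\omega}\omega\,\phi(s)$. Its differential is $\phi\mapsto\bard\phi-(-1)^{\deg\phi}\phi\bard$. Superconnections form a DG-category $\cC_X$ with
$$
\Rhom(M,N)=\Gamma(X,\sHom_\A(M,N)).
$$
It has finite direct sums and shifts. It is twist-closed, because the functor attached to a pair $(M,\alpha)$ is represented by the superconnection $(M^\natural,\bard+\alpha)$.

The operator $\bard$ is $\cO$-linear, so a superconnection is also a complex of $\cO$-modules. Passing to this complex respects homotopies, shifts and cones, and so defines a triangulated functor
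$$
\Phi:\Ho(\cC_X)\longrightarrow\D^b(\cO\mbox{-mod}).
$$

\begin{theo}\label{main} {\em\cite{Block,BR}}
For every compact complex manifold $X$, the functor $\Phi$ is a triangulated equivalence of $\Ho(\cC_X)$ with $\dbcoh(X)$. Thus $\cC_X$ is a twist-closed enhancement of $\dbcoh(X)$.
\end{theo}

The proof has three steps. A local normal form shows that $\Phi$ takes values in $\dbcoh(X)$. The same normal form gives full faithfulness. Finally, the syzygy construction shows that the essential image contains all coherent sheaves.

\subsection{\sc The local normal form}

\begin{lolemma}\label{local}
Near any point, a $\dbar$-superconnection is isomorphic to $\A\otimes_\cO E$ for a bounded complex $E$ of free $\cO$-modules of finite rank.
\end{lolemma}

Together with \eqref{dolb} and (b), this gives

\begin{corll}\label{coh}
The functor $\Phi$ takes values in $\dbcoh(X)$.
\end{corll}

The analysis needed for the Local Lemma is a classical statement in one variable with parameters. We include its proof.

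\begin{lemma}\label{cauchy}
Let $S$ be a unital subalgebra of a complex matrix algebra, and let $B(z,w)$ be a smooth $S$-valued function near the origin of $\CC\times\CC^{n-1}$. Then near the origin the equation
$$
\partial g/\partial\bar z+Bg=0
$$
has a smooth solution $g$ with values in the invertible elements of $S$, which is holomorphic in each variable $w_j$ in which $B$ is holomorphic.
\end{lemma}

\begin{proof}{}
Restrict $w$ to a small ball $\Omega$, and multiply $B$ by a cut-off function of $z$ with small support. We may then assume that $B$ is defined on $\CC\times\Omega$, has all derivatives bounded, and vanishes for $|z|\ge r$, where $r\sup|B|<1/9$ in the operator norm.

For a smooth $f$ on $\CC\times\Omega$ that vanishes for $|z|\ge r$, put
$$
Tf(z,w)=\frac1\pi\int_\CC\frac{f(z-\zeta,w)}{\zeta}\,d{\rm Area}(\zeta).
$$
The operator $T$ commutes with all partial derivatives, and $\partial(Tf)/\partial\bar z=f$ by the Cauchy--Pompeiu formula. Also $\sup|Tf|\le3r\sup|f|$: the disc $|\zeta|\le r$ contributes at most $2r$ to the constant, and its complement at most $r$.

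Define $g_0=1$ and $g_{k+1}=-T(Bg_k)$. Given an integer $l\ge0$, consider the $C^l$-norm
$$
\|f\|=\sum_{|\mu|\le l}\frac{\varepsilon^{|\mu|}}{\mu!}\,\sup|\partial^\mu f| ,
$$
where $\mu$ runs over multi-indices in all the real coordinates. It is submultiplicative by the Leibniz rule. For small $\varepsilon>0$ we have $r\|B\|\le1/9$, and hence $\|g_k\|\le3^{-k}$. So $g=\sum_kg_k$ converges in $C^l$ for every $l$, and termwise differentiation gives $\partial g/\partial\bar z=-Bg$. The values of $g$ are invertible in $S$ because $|g-1|\le1/2$. If $B$ is holomorphic in $w_j$, then so is every $g_k$, and so is $g$.
\end{proof}

\begin{proof}{ of Lemma \ref{local}}
Choose coordinates $z_1,\dots,z_n$ centred at the point, and write $M^\natural=\A^\natural\otimes_\CC V$ with $V$ a finite-dimensional graded vector space. Endomorphisms of $M^\natural$ are then smooth functions with values in $R_n$, where $R_m$ denotes the graded tensor product of algebras
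$$
R_m=\Lambda[d\bar z_1,\dots,d\bar z_m]\otimes\End V,\qquad 0\le m\le n .
$$
Thus $\bard=\dbar+\alpha$, where $\alpha$ is an $R_n$-valued function of degree $1$ and
\begin{equation}\label{MC}
\dbar\alpha+\alpha^2=0 .
\end{equation}
Changing the trivialization by an invertible function $g$ of degree $0$ replaces $\alpha$ with $g^{-1}(\dbar g+\alpha g)$.

Suppose that $\alpha$ takes values in $R_m$. For $j>m$, the only term of \eqref{MC} that contains $d\bar z_j$ is $d\bar z_j\,\partial\alpha/\partial\bar z_j$. Hence $\alpha$ is holomorphic in $z_{m+1},\dots,z_n$. If $m\ge1$, write
$$
\alpha=\alpha'+d\bar z_m\,B ,
$$
where $\alpha'$ and $B$ take values in $R_{m-1}$ and $B$ has degree $0$. Apply Lemma \ref{cauchy} with $z=z_m$, taking for $S$ the degree zero part of $R_{m-1}$. The resulting $g$ is holomorphic in $z_{m+1},\dots,z_n$ and satisfies $\partial g/\partial\bar z_m+Bg=0$. Therefore
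$$
g^{-1}(\dbar g+\alpha g)=g^{-1}\Big(\sum_{j<m}d\bar z_j\,\frac{\partial g}{\partial\bar z_j}+\alpha'g\Big),
$$
which takes values in $R_{m-1}$.

Descending from $m=n$, we reach $m=0$. Now $\alpha$ is a holomorphic function of degree $1$ with values in $\End V$, and \eqref{MC} says that $\alpha^2=0$. Take $E=(\cO\otimes_\CC V,\alpha)$.
\end{proof}

\subsection{\sc The functor is fully faithful}

\begin{prop}\label{ff}
For all superconnections $M$ and $N$, the map $H^0\Rhom(M,N)\to\Hom_{\D(\cO)}(M,N)$ given by $\Phi$ is bijective.
\end{prop}

\begin{proof}{}
Let $N\to I$ be an injective resolution over $\cO$. Composition with it defines
$$
\theta:\sHom_\A(M,N)\longrightarrow\sHom_\cO(M,I).
$$
By (d), the map in the statement is $H^0\Gamma(X,\theta)$. The source of $\theta$ consists of $\A^0$-modules and the target of flabby sheaves. So by (e) it is enough to prove that $\theta$ is a quasi-isomorphism.

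This can be checked locally, where $M=\A\otimes_\cO E$ as in Lemma \ref{local}. By \eqref{dolb} and (d), the restriction map $\sHom_\cO(M,I)\to\sHom_\cO(E,I)$ is a quasi-isomorphism. Its composite with $\theta$ is the map
$$
\sHom_\A(\A\otimes_\cO E,N)=\sHom_\cO(E,N)\longrightarrow\sHom_\cO(E,I)
$$
induced by $N\to I$. This too is a quasi-isomorphism, since $E$ is a bounded complex of free modules of finite rank. Hence so is $\theta$.
\end{proof}

\subsection{\sc Every coherent sheaf comes from a superconnection}

We shall work with {\em complexes of DG-modules}
$$
K=(\cdots\to K^{p-1}\xrightarrow{\ \delta\ }K^p\xrightarrow{\ \delta\ }K^{p+1}\to\cdots).
$$
Here $\delta$ is $\A$-linear, preserves degrees, commutes with $\bard$, and has square zero. We call $p$ the {\em position}, to distinguish it from the degree inside $K^p$. We require all the $K^p$ to be concentrated in one finite interval of degrees.

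The cohomology $H^p_\delta(K)$ with respect to $\delta$ is again a DG-module. We write $\Tot K$ for the total complex, with differential $\delta+(-1)^p\bard$ on $K^p$, regarded as a complex of $\cO$-modules.

\begin{defn}
A complex of DG-modules $K$ has {\em amplitude} $[a,b]$ if near each point there is a $\delta$-quasi-isomorphism $f:L\to K^\natural$, where $L$ is a complex of finite free graded $\A^\natural$-modules and $L^p=0$ for $p\notin[a,b]$. We call $f$ a {\em local model} of $K$.
\end{defn}

A local model carries no operator $\bard$, and no compatibility between different local models is required.

\begin{lemma}\label{step}
If $K$ has amplitude $[a,b]$ with $a<b$, then $K$ embeds in a complex of DG-modules $K'$ of amplitude $[a,b-1]$ such that $\Tot K\to\Tot K'$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}{}
Cover $X$ by finitely many open sets with local models $f_i:L_i\to K^\natural$, and take a subordinate partition of unity $\rho_i$. Let $s_1,\dots,s_k$ be all the sections $\rho_if_i(\lambda)$, extended by zero, where $\lambda$ runs over a homogeneous basis of $L_i^b$. They are global sections of $K^b$. They satisfy $\delta s_j=0$, because $L_i^{b+1}=0$ and $\delta$ is linear over smooth functions. Their classes generate $H^b_\delta(K)$, because near each point some $\rho_i$ is invertible.

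Let $W$ be the complex of vector spaces with basis $e_1,\dots,e_k,e_1',\dots,e_k'$, where $\deg e_j=\deg s_j$ and the differential sends $e_j$ to $e_j'$. It is contractible, hence so is the DG-module $G=\A\otimes_\CC W$. The formulas
$$
u(e_j)=s_j,\qquad u(e_j')=\bard s_j
$$
define a morphism of DG-modules $u:G\to K^b$ with $\delta u=0$. Define $K'$ by replacing $K^{b-1}$ with $K^{b-1}\oplus G$ and setting $\delta|_G=u$. The quotient $\Tot K'/\Tot K$ is a shift of $G$, so $\Tot K\to\Tot K'$ is a quasi-isomorphism. By the choice of the $s_j$, we have $H^b_\delta(K')=0$.

It remains to find local models of $K'$. Let $f:L\to K^\natural$ be a local model near a point $x$. The module $G^\natural$ is finite free, and $L^b\to H^b_\delta(K)$ is onto. So, on a smaller neighbourhood, we can write
$$
u=fv+\delta h\qquad\text{with}\quad v:G^\natural\to L^b,\quad h:G^\natural\to(K^{b-1})^\natural .
$$
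Define $L'$ by replacing $L^{b-1}$ with $L^{b-1}\oplus G^\natural$ and setting $\delta|_{G^\natural}=v$. Extend $f$ to $f':L'\to(K')^\natural$ by $f'(c)=c-h(c)$ for $c\in G^\natural$. This is a chain map, since $\delta f'(c)=u(c)-\delta h(c)=fv(c)$. It restricts to $f$ on $L$ and induces the identity on the quotient $G^\natural$, so it is a $\delta$-quasi-isomorphism.

In particular $H^b_\delta(L')=0$, which means that
$$
\delta:L^{b-1}\oplus G^\natural\longrightarrow L^b
$$
is onto. Its kernel $Z$ is finite free near $x$. Indeed, select from a homogeneous basis of the source some elements whose images form a basis of the fibre at $x$ of the vector bundle $L^b/\A^{>0}L^b$. As the ideal $\A^{>0}$ is nilpotent, these images form a basis of $L^b$ near $x$. Then $Z$ projects isomorphically onto the span of the remaining basis elements.

The subcomplex $(\cdots\to L^{b-2}\to Z\to0)$ of $L'$ lies in positions $[a,b-1]$, and its inclusion in $L'$ is a quasi-isomorphism. The restriction of $f'$ to it is the required local model.
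\end{proof}

\begin{prop}\label{surj}
Every coherent sheaf $F$ on $X$ is isomorphic in $\D^b(\cO\mbox{\rm-mod})$ to a $\dbar$-superconnection.
\end{prop}

\begin{proof}{}
Take a resolution $P\to F$ by flat $\cO$-modules. Put $K^p=\A\otimes_\cO P^p$, with $\bard=\dbar\otimes1$ and with $\delta$ induced by the differential of $P$. By \eqref{dolb}, $\Tot K\cong F$ in the derived category.

The complex $K$ has amplitude $[-n,0]$. Indeed, near a given point take a free resolution $E\to F$ as in (b). It has finitely many generators in all, so on a smaller neighbourhood the identity of $F$ lifts to a quasi-isomorphism $E\to P$. By (c), the map $\A^\natural\otimes_\cO E\to\A^\natural\otimes_\cO P=K^\natural$ is a local model.

Applying Lemma \ref{step} $n$ times, we obtain a complex $Q$ of amplitude $[-n,-n]$ with $\Tot Q\cong F$. Its local models show that $H^p_\delta(Q)=0$ for $p\ne-n$, and that the DG-module
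$$
M=H^{-n}_\delta(Q)
$$
is locally finite free over $\A^\natural$. Thus $M$ is a superconnection. Let $\tau Q$ be the subcomplex $(\cdots\to Q^{-n-1}\to\ker\delta|_{Q^{-n}}\to0)$ of $Q$. The maps $Q\leftarrow\tau Q\to M$, with $M$ placed in position $-n$, are $\delta$-quasi-isomorphisms of complexes of DG-modules. By (f), they give $F\cong\Tot Q\cong M[n]$.
\end{proof}

\begin{proof}{ of Theorem \ref{main}}
By Corollary \ref{coh} and Proposition \ref{ff}, $\Phi$ is a fully faithful triangulated functor to $\dbcoh(X)$. Its essential image is therefore closed under shifts and cones, and by Proposition \ref{surj} it contains the coherent sheaves. The truncation triangles build any object of $\dbcoh(X)$ from its finitely many cohomology sheaves by shifts and cones. Hence $\Phi$ is essentially surjective.
\end{proof}

\begin{rem}
If one grants Malgrange's flatness theorem, the resolution $P$ can be omitted, and one can take for $K$ the single DG-module $\A\otimes_\cO F$. The construction then produces an exact sequence of DG-modules
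$$
0\to M\to G_n\to\cdots\to G_1\to\A\otimes_\cO F\to0
$$
in which the $G_i$ are finite free and contractible. So $M$ is an $n$-th syzygy of the Dolbeault complex of $F$. For example, let $F$ be the structure sheaf of a point $x$ on a curve, and use the single section $s=1$. The kernel of $\A e\oplus\A e'\to\A\otimes_\cO F$ is then the Dolbeault complex of $\cO(-x)\to\cO$, placed in degrees $0$ and $1$, which represents $F[-1]$.
\end{rem}

\end{document}
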